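\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\oq}{\overline{\mathbb Q}}
\newcommand{\oqp}{\overline{\mathbb Q_p}}
\newcommand{\op}{\operatorname{ord}_p}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{A short proof of Kashio's theorem on the absolute Frobenius on Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kashio proved that a $p$-adic continuity assumption determines Coleman's formula for the absolute Frobenius on Fermat curves up to two constants.
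We give a simpler proof.
A single multiplication formula, read on the two sides of the origin, produces the recurrence that defines Morita's $p$-adic gamma function.
\end{abstract}

\section{Introduction}

For $0<x<1$ and $d\in\N$, the normalized gamma function $\Gamma_\infty(x):=\Gamma(x)/\sqrt{2\pi}$ satisfies the formulas of Euler and Gauss:
\begin{align}
\Gamma_\infty(x)\Gamma_\infty(1-x)&=\frac{1}{2\sin\pi x}, \label{euler}\\
\prod_{k=0}^{d-1}\Gamma_\infty(\tfrac{x+k}{d})&=d^{\frac12-x}\,\Gamma_\infty(x). \label{gauss}
\end{align}
Let $p$ be an odd prime. Morita's continuous function $\Gamma_p\colon\Z_p\to\Z_p^\times$ \cite{Mo} is defined by a recurrence:
\begin{align}\label{morita}
\Gamma_p(0)=1,\qquad
\frac{\Gamma_p(z+1)}{\Gamma_p(z)}=
\begin{cases}
-z & (p\nmid z),\\
-1 & (p\mid z).
\end{cases}
\end{align}
This note explains how $p$-adic continuity turns (\ref{gauss}) into (\ref{morita}).

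The work of Gross and Rohrlich \cite{Gr} on Fermat curves expresses $\Gamma_\infty(x)$, for rational $x$, as an algebraic number times a monomial in CM-periods.
Kashio \cite{Ka1,Ka2} replaced these periods by $p$-adic ones and obtained an element $P(x)$.
The action of Frobenius on $P(x)$ is measured by a function $G_1$ when the denominator of $x$ is prime to $p$, and by a function $G_2$ otherwise.
Coleman's computation \cite{Co} shows that $G_1\equiv\Gamma_p$ modulo the group $\mu_\infty$ of roots of unity.
The main result of \cite{Ka3} (Theorem 3.5 and Corollary 3.6 there) dispenses with this computation: if $G_1$ and $G_2$ are continuous, then there are constants $a,b$ with
\begin{align}\label{goal}
G_1(z)\equiv a^{z-\frac12}\,b^{z_1+\frac12}\,\Gamma_p(z)\mod\mu_\infty .
\end{align}
Here $z_1\in\Z_p$ is defined by $z=z_0+pz_1$ with $z_0\in\{1,\dots,p\}$.

The proof in \cite{Ka3} first compares a multiplication formula for $G_1$, of degree prime to $p$, with the known one for $\Gamma_p$.
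It classifies the continuous solutions of the resulting equations by infinite products over $p$-adic digits, which leaves infinitely many parameters.
Two further identities of degree $p$ and a limit argument reduce these to two parameters, and the products are then evaluated.

Our aim is a direct proof.
We regard the valuation $\op$ as a function with values in $\Q_p$.
The powers of $p$ that distinguish $G_1$ from $G_2$ then vary continuously, so we can work with one function and one multiplication formula for all degrees (Lemma \ref{fe}).
A density argument converts this formula into the recurrence (\ref{morita}), up to one constant for each of its two cases (Proposition \ref{key}).
We need no digit expansions, no infinite products, no classification of solutions, and no property of $\Gamma_p$ beyond its definition.

\begin{rmk}
Two ideas are taken from {\rm\cite{Ka3}}: deriving multiplication formulas for periods from that of the first Bernoulli polynomial,
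and comparing small positive with small negative arguments, which is done there in degree $p$.
Taking differences in a multiplication formula also occurs there, and over the real numbers in Milnor's study of the Kubert identities {\rm\cite{Mi}}.
What we add is the uniform treatment of all degrees and the direct passage to Morita's recurrence.
\end{rmk}

The paper is arranged as follows.
The definitions and the continuity assumption are recalled in \S\ref{secdef}.
In \S\ref{secmain} we prove the theorem, including (\ref{goal}) with the powers read as rational powers.
The supplementary \S\ref{secval} shows that $a$ and $b$ are units, so that (\ref{goal}) also holds with the powers read through the $p$-adic exponential.

\section{Period symbols and Coleman's formula}\label{secdef}

This section contains only what is needed to state the theorem. It follows \cite{Ka2,Ka3}.

\subsection{The ratio of period symbols}

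Fix embeddings of $\oq$ into $\C$ and $\C_p$.
Let $F$ be the field of fractions of $B_{\rm cris}\oqp\cong B_{\rm cris}\otimes_{\Q_p^{\rm ur}}\oqp$,
and let $t\in B_{\rm cris}$ be the $p$-adic counterpart of $2\pi i$.
We write $\equiv$ for congruence modulo $\mu_\infty$.
For a field $k$ we put $k^\times_\Q:=k^\times\otimes\Q$, written multiplicatively.
This group contains $k^\times$ modulo roots of unity, and rational powers are taken in it.
Let $[u:v]$ denote the class of $(u,v)$ in
\begin{align*}
\mathcal P:=(\C^\times_\Q\times F^\times_\Q)/\oq^\times_\Q ,
\end{align*}
where $\oq^\times_\Q$ is embedded diagonally.
Thus $[u:v]=1$ means that $u$ and $v$ are the same algebraic number up to $\mu_\infty$.

Let $K=\Q(\zeta_N)$ with $N\ge3$, and define $\sigma_b$ by $\sigma_b(\zeta_N)=\zeta_N^b$.
The ratio of Shimura's period symbol and its $p$-adic analogue \cite[Proposition 4]{Ka2} gives a $\Q$-linear map
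\begin{align*}
\Omega_N:=[p_K:p_{K,p}](\mathrm{id},\,\cdot\,)\colon\bigoplus_{b\in(\Z/N\Z)^\times}\Q\,\sigma_b\to\mathcal P
\end{align*}
with the following properties.
\begin{enumerate}
\item[$(\mathrm P_1)$] Let $A/\oq$ be an abelian variety with CM of type $(K,\Xi)$.
Let $\omega\in H^1_{\rm dR}(A,\oq)$ be a non-zero class on which $K$ acts through $\mathrm{id}$, and let $\gamma$ be a cycle with $\int_\gamma\omega\neq0$. Then
\begin{align*}
\Omega_N(\Xi)=\Big[(2\pi i)^{-e}\int_\gamma\omega\;:\;t^{-e}\int_{\gamma,p}\omega\Big].
\end{align*}
Here $\int_{\gamma,p}$ is the $p$-adic period, and $e\in\{0,1\}$ is the coefficient of $\mathrm{id}$ in $\Xi$.
\item[$(\mathrm P_2)$] If $N\mid M$, then $\Omega_N(\sigma_b)=\Omega_M\big(\sum_{c\equiv b\bmod N}\sigma_c\big)$, where $c$ runs over $(\Z/M\Z)^\times$.
\end{enumerate}

Put $I:=\Q\cap(0,1)$, and let $\langle\cdot\rangle$ be the fractional part.
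For $x\in I$, take $N\geq3$ with $Nx\in\Z$ and put
\begin{align*}
Y_N(x):=\sum_{b\in(\Z/N\Z)^\times}(\tfrac12-\langle bx\rangle)\,\sigma_b,\qquad
W(x):=[2\pi i:t]^{\frac12-x}\,\Omega_N(Y_N(x)).
\end{align*}
By $(\mathrm P_2)$, $W(x)$ is independent of $N$.
The formula of Gross and Rohrlich \cite{Gr}, in the form given in \cite[\S6]{Ka2}, says that the complex component of $W(x)$ is $\Gamma_\infty(x)$ modulo $\oq^\times$.
This permits the following definition.

\begin{dfn}
For $x\in I$, let $P(x)\in F^\times_\Q$ be the unique element with
\begin{align*}
W(x)=[\Gamma_\infty(x):P(x)].
\end{align*}
\end{dfn}

\subsection{Coleman's formula and the continuity assumption}

Fix $\tau\in\mathrm{Gal}(\oqp/\Q_p)$ inducing the Frobenius automorphism of $\Q_p^{\rm ur}$.
Let $\Phi:=\Phi_{\rm cris}\otimes\tau$ act on $F$; its restriction to $\oqp$ is $\tau$.
For $x\in I$, define $x'\in I$ by $\tau(e^{2\pi ix'})=e^{2\pi ix}$. (This is $\tau^{-1}(x)$ in \cite{Ka3}.)
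The map $x\mapsto x'$ comes from an automorphism of $\Q/\Z$.
If $x\in\Z_{(p)}$, then $x'\in\Z_{(p)}$ and $px'-x\in\{0,\dots,p-1\}$, so
\begin{align}\label{shift}
x'=x_1+1\qquad(x\in I\cap\Z_{(p)}).
\end{align}

Let $\log_p$ be Iwasawa's logarithm.
Fix a homomorphism $\exp_p$ from $\C_p$ to the group of units of $\C_p$ that extends the exponential series.
For $u\in\C_p^\times$, the element $u^\flat:=p^{\op u}\exp_p(\log_pu)$ is a representative of $u\bmod\mu_\infty$ that depends only on this class.

\begin{dfn}
We put
\begin{align*}
G_1(x)&:=\left(p^{\frac12-x'}\frac{P(x)}{\Phi(P(x'))}\right)^\flat&&(x\in I\cap\Z_{(p)}),\\
G_2(x)&:=\left(p^{(x'-x)\op x}\frac{P(x)}{\Phi(P(x'))}\right)^\flat&&(x\in I-\Z_{(p)}).
\end{align*}
\end{dfn}

\begin{rmk}
The definition presupposes that $P(x)/\Phi(P(x'))$ lies in $\oqp^\times/\mu_\infty$. We recall why.
Each $\sigma_b-\sigma_{-b}$ is a difference of two CM-types, so $Y_N(x)=\sum_jn_j\Xi_j$ with CM-types $\Xi_j$ and $n_j\in\Q$.
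In $(\mathrm P_1)$ the powers of $t$ cancel, and we get
\begin{align}\label{mono}
P(x)\in\oq^\times_\Q\cdot\prod_j\Big(\int_{\gamma_j,p}\omega_j\Big)^{n_j}.
\end{align}
Let $\tau|_K=\sigma_c$.
The semilinear action of $\Phi$ on $H^1_{\rm dR}(A,\oqp)$ commutes with $K$, so it takes the $\mathrm{id}$-eigenline to the $\sigma_c$-eigenline.
After twisting the action of $K$, the latter is the $\mathrm{id}$-eigenline for the type $\Xi\sigma_c^{-1}$.
Finally, $Y_N(x')\sigma_c^{-1}=Y_N(x)$.
\end{rmk}

Coleman's formula \cite{Co}, as rewritten in \cite{Ka2}, gives $G_1\equiv\Gamma_p$ and a similar expression for $G_2$.
We do not use it. Our hypothesis is \cite[Assumption 3.4]{Ka3}:

\begin{asm}\label{asm}
The function $G_1$ extends to a continuous function $\Z_p\to\C_p$.
The function $G_2$ is continuous for the topology induced on $I-\Z_{(p)}$ by the map $x\mapsto(x,x')\in\Q_p\times\Q_p$.
\end{asm}

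\section{Main results}\label{secmain}

Consider the continuous homomorphism
\begin{align*}
L\colon\C_p^\times\to\Q_p\times\C_p,\qquad L(u):=(\op u,\log_pu).
\end{align*}
Its kernel is $\mu_\infty$, and its target is a normed $\Q_p$-vector space.
For \emph{every} $x\in I$ we put
\begin{align*}
g(x):=L\left(p^{\frac12-x'}\frac{P(x)}{\Phi(P(x'))}\right).
\end{align*}

\subsection{Functional equations}

\begin{lmm}\label{fe}
For all $x\in I$ and all $d\in\N$ we have
\begin{align}
g(x)+g(1-x)&=0,\label{refl}\\
\sum_{k=0}^{d-1}g(\tfrac{x+k}{d})&=g(x)+(x'-x)L(d).\label{mult}
\end{align}
\end{lmm}

\begin{proof}
Since $Y_N(1-x)=-Y_N(x)$, we have $W(x)W(1-x)=1$.
By (\ref{euler}), this means $P(x)P(1-x)\equiv(2\sin\pi x)^{-1}\equiv(1-e^{2\pi ix})^{-1}$.
Now (\ref{refl}) follows from $(1-x)'=1-x'$ and $\Phi(1-e^{2\pi ix'})=1-e^{2\pi ix}$.

Let $S(x):=\{\frac{x+k}{d}\mid0\le k<d\}$ be the set of $y\in I$ with $dy-x\in\Z$. Then
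\begin{align}\label{bern}
\sum_{y\in S(x)}(\tfrac12-y)=\tfrac12-x .
\end{align}
Let $N\geq 3$ be a common denominator of $S(x)$.
For $b$ prime to $N$, the map $y\mapsto\langle by\rangle$ is a bijection $S(x)\to S(\langle bx\rangle)$.
Hence (\ref{bern}) gives $\sum_{y\in S(x)}Y_N(y)=Y_N(x)$ and $\prod_{y\in S(x)}W(y)=W(x)$.
By (\ref{gauss}), this means
\begin{align*}
\prod_{y\in S(x)}P(y)\equiv d^{\frac12-x}P(x).
\end{align*}
The map $y\mapsto y'$ is likewise a bijection $S(x)\to S(x')$, and $\Phi$ fixes rational powers of $d$ modulo $\mu_\infty$. Therefore
\begin{align*}
\prod_{y\in S(x)}p^{\frac12-y'}\frac{P(y)}{\Phi(P(y'))}
\equiv p^{\frac12-x'}\frac{d^{\frac12-x}P(x)}{d^{\frac12-x'}\Phi(P(x'))},
\end{align*}
which is (\ref{mult}).
\end{proof}

\subsection{From the multiplication formula to Morita's recurrence}

From now on Assumption \ref{asm} is in force.
We shall use that the elements of $\Z_{(p)}$ in any non-empty open real interval are dense in $\Z_p$.

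By (\ref{refl}) and density, $|G_1(z)G_1(1-z)|_p=1$ on $\Z_p$, so $G_1$ has no zeros.
Hence $L\circ G_1$ extends $g$ continuously from $I\cap\Z_{(p)}$ to $\Z_p$.
We denote the extension by $g$ as well; it still satisfies (\ref{refl}).
On $I-\Z_{(p)}$ we have
\begin{align*}
g(x)=L(G_2(x))+\big(\tfrac12-x'-(x'-x)\op x\big)L(p),
\end{align*}
so there $g$ is a continuous function of $(x,x')$.

\begin{prp}\label{key}
Put $\Delta(z):=g(z+1)-g(z)$ for $z\in\Z_p$. For $n\in\N$ we have
\begin{align*}
\Delta(n)=
\begin{cases}
\Delta(1)+L(n)&(p\nmid n),\\
\Delta(p)&(p\mid n).
\end{cases}
\end{align*}
\end{prp}

\begin{proof}
Fix $d\in\N$. Let $X:=\Z_p$ if $p\nmid d$, and $X:=p\Z_p$ if $p\mid d$. Consider
\begin{align*}
R(z):=\sum_{k=1}^{d-1}g(z+\tfrac kd)\qquad\text{on }U:=\{z\in X\cap\Q\mid-\tfrac1d<z<\tfrac1d\}.
\end{align*}
Every term is $p$-adically continuous on $U$. This is clear if $\frac kd\in\Z_{(p)}$.
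Otherwise $p\mid d$, so $z\in p\Z_{(p)}$ and
\begin{align*}
(z+\tfrac kd)'=\tfrac zp+(\tfrac kd)'.
\end{align*}
Indeed, the two sides agree modulo $\Z$, and the right side lies in $(0,1)$ because $\frac1d\le(\frac kd)'\le1-\frac1d$.
So $z+\frac kd$ and $(z+\frac kd)'$ both depend continuously on $z$.

Put $\delta(z):=z_1+1-z$, a continuous function on $\Z_p$.
Apply (\ref{mult}) and (\ref{shift}) with $x=dz$ if $z>0$, and with $x=dz+1$ if $z<0$. For $z\in U$ this gives
\begin{align*}
R(z)&=g(dz)-g(z)+\delta(dz)L(d)&&(z>0),\\
R(z)&=g(dz+1)-g(z+1)+\delta(dz+1)L(d)&&(z<0).
\end{align*}
Both right-hand sides are continuous on $X$, and each half of $U$ is dense in $X$.
So both are equal to $R$ on all of $U$, and hence to each other on all of $X$:
\begin{align*}
\Delta(dz)=\Delta(z)+\big(\delta(dz)-\delta(dz+1)\big)L(d)\qquad(z\in X).
\end{align*}
Finally, $\delta(n)-\delta(n+1)$ is $1$ if $p\nmid n$ and $0$ if $p\mid n$.
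Take $(d,z)=(n,1)$ in the first case and $(d,z)=(\frac np,p)$ in the second.
\end{proof}

We can now prove \cite[Theorem 3.5, Corollary 3.6]{Ka3}.

\begin{thm}\label{main}
Under {\rm Assumption \ref{asm}}, put $f:=G_1/\Gamma_p$. There are $a,b\in\C_p^\times$ with
\begin{align}\label{lin}
L(f(z))=(z-\tfrac12)L(a)+(z_1+\tfrac12)L(b)\qquad(z\in\Z_p).
\end{align}
In particular, the following hold.
\begin{enumerate}
\item $\prod_{k=0}^{d-1}f(z+\frac kd)\equiv f(dz)$ for $z\in\Z_p$ and $p\nmid d$.
\item The numbers $c_n:=\big(f(p^n+1)/f(p^n)\big)^\flat$ satisfy $c_1=c_2=\cdots$.
\item $G_1(z)\equiv a^{z-\frac12}b^{z_1+\frac12}\Gamma_p(z)$ for $z\in\Z_{(p)}$, the powers being rational powers.
\end{enumerate}
\end{thm}

\begin{proof}
Define $a,b$ by $a=G_1(2)/G_1(1)$ and $ab=G_1(p+1)/G_1(p)$, so that $L(a)=\Delta(1)$ and $L(ab)=\Delta(p)$.
Let $z$ pass from $n\in\N$ to $n+1$.
By Proposition \ref{key} and (\ref{morita}), the left side of (\ref{lin}) changes by $L(a)$ if $p\nmid n$, and by $L(a)+L(b)$ if $p\mid n$.
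So does the right side.
The difference of the two sides is therefore constant on $\N$, and hence on $\Z_p$.

On each side, the values at $z=0$ and $z=1$ add up to zero.
On the left this follows from (\ref{refl}) and $\Gamma_p(0)\Gamma_p(1)=-1$.
On the right the two values are $\mp\frac12L(ab)$.
So the constant is zero, and (\ref{lin}) is proved.

Assertion (iii) is immediate, and so is (ii), since $c_n=(ab)^\flat$ for $n\ge1$.
For $x\in I\cap\Z_{(p)}$, formula (\ref{lin}) reads $L(f(x))=(x-\frac12)L(a)+(x'-\frac12)L(b)$.
Applying (\ref{bern}) to $x$ and to $x'$, we get $\sum_{k=0}^{d-1}L(f(\frac{x+k}d))=L(f(x))$ for $p\nmid d$.
By density this holds for all $x\in\Z_p$, which is (i).
\end{proof}

\section{On the valuations of the constants}\label{secval}

In \cite{Ka3}, powers with $p$-adic exponents are defined by $u^s:=\exp_p(s\log_pu)$, and they are always units.
Read in this way, (\ref{goal}) also asserts that $G_1$ takes unit values.
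This does not follow from (i) and (ii) of Theorem \ref{main}: the function $p^{z_0-\frac{p+1}2}$ satisfies (\ref{lin}) with $a=p$ and $b=p^{-p}$.
The point is not discussed in \cite{Ka3}, so we supply an argument.
It uses the following classical result and plays no part in \S\ref{secmain}.

\begin{thm}[Shimura--Taniyama; see {\cite[Lemme 5]{Ta}}]\label{ST}
Let $A$ be an abelian variety with CM of type $(K,\Xi)$ and good reduction over a finite extension of $\Q_p$.
Let $m$ be a multiple of the residue degree.
Then the $p^m$-th power Frobenius endomorphism of the reduction is an element $\varpi\in K$, and
\begin{align*}
\op\varpi=m\,\frac{\#(\Xi\cap D)}{\#D},
\end{align*}
where $D$ is the set of embeddings $K\to\oqp$ inducing the same place as $\mathrm{id}$.
\end{thm}

\begin{crl}
The constants $a,b$ of {\rm Theorem \ref{main}} are units.
Hence {\rm(\ref{goal})} holds for all $z\in\Z_p$ with $u^s=\exp_p(s\log_pu)$.
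\end{crl}

\begin{proof}
Say that $u\in F^\times_\Q$ has slope $s$ if, for some $m\geq1$, the quotient $\Phi^m(u)/u$ lies in $\oqp^\times/\mu_\infty$ and has valuation $ms$.
Since $\tau$ preserves valuations, the same then holds for every multiple of $m$.
So the slope is well defined and $\Q$-linear in $u$, and algebraic numbers have slope $0$.

Take $N=p^2-1$, so that $D=\{\sigma_1,\sigma_p\}$, and let $A,\Xi,\omega,\gamma$ be as in $(\mathrm P_1)$.
By \cite{ST}, there is a finite extension of $\Q_p$ over which $A$ has good reduction and over which $\omega$ and the action of $K$ are defined.
Choose $m$ so that $\tau^m$ is trivial on this extension.
The comparison isomorphisms respect Frobenius and endomorphisms, so $\Phi^m(\int_{\gamma,p}\omega)=\varpi\int_{\gamma,p}\omega$.
By Theorem \ref{ST}, this period has slope $\frac12\#(\Xi\cap D)$.
By (\ref{mono}), for $x\in I\cap\frac1N\Z$ the slope of $P(x)$ is therefore the mean of the coefficients of $\sigma_1$ and $\sigma_p$ in $Y_N(x)$,
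namely $\frac12(1-x-\langle px\rangle)$.

Let $x=\frac1N$. Then $x'=\frac pN$ and $(x')'=x$, and $u:=P(x)P(x')$ has slope $1-x-x'$.
Hence $G_1(x)G_1(x')\equiv p^{1-x-x'}u/\Phi(u)$ is a unit.
Put $\alpha:=\op a$ and $\beta:=\op b$. By (\ref{lin}),
\begin{align*}
0=\op\big(f(x)f(x')\big)=(\alpha+\beta)(x+x'-1).
\end{align*}
As $x+x'=\frac1{p-1}\ne1$, we get $\alpha+\beta=0$.
On the other hand, $\op f$ is locally constant, so for large $n$ formula (\ref{lin}) gives
\begin{align*}
0=\op f(p^n)-\op f(0)=p^{n-1}(p\alpha+\beta).
\end{align*}
Thus $\alpha=\beta=0$.
The last assertion follows from (\ref{lin}), because $L(\exp_p(s\log_pu))=sL(u)$ for a unit $u$ and $s\in\Z_p$.
\end{proof}

\begin{thebibliography}{Ka3}

\bibitem[Co]{Co}
R.~F.~Coleman, On the Frobenius matrices of Fermat curves, in \emph{$p$-adic analysis (Trento, 1989)}, Lecture Notes in Math.\ \textbf{1454}, Springer, 1990, 173--193.

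\bibitem[Gr]{Gr}
B.~H.~Gross, On the periods of abelian integrals and a formula of Chowla and Selberg (with an appendix by D.~E.~Rohrlich), \emph{Invent.\ Math.}\ \textbf{45} (1978), 193--211.

\bibitem[Ka1]{Ka1}
T.~Kashio, Fermat curves and a refinement of the reciprocity law on cyclotomic units, \emph{J.\ Reine Angew.\ Math.}\ \textbf{741} (2018), 255--273.

\bibitem[Ka2]{Ka2}
T.~Kashio, On a common refinement of Stark units and Gross-Stark units, arXiv:1706.03198.

\bibitem[Ka3]{Ka3}
T.~Kashio, Note on Coleman's formula for the absolute Frobenius on Fermat curves, \emph{Ann.\ Inst.\ Fourier} \textbf{74} (2024), 1229--1250. Our references are to the version arXiv:1904.02879.

\bibitem[Mi]{Mi}
J.~Milnor, On polylogarithms, Hurwitz zeta functions, and the Kubert identities, \emph{Enseign.\ Math.}\ (2) \textbf{29} (1983), 281--322.

\bibitem[Mo]{Mo}
Y.~Morita, A $p$-adic analogue of the $\Gamma$-function, \emph{J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.}\ \textbf{22} (1975), 255--266.

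\bibitem[ST]{ST}
J.-P.~Serre and J.~Tate, Good reduction of abelian varieties, \emph{Ann.\ of Math.}\ (2) \textbf{88} (1968), 492--517.

\bibitem[Ta]{Ta}
J.~Tate, Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda), S\'eminaire Bourbaki, Exp.\ 352, Lecture Notes in Math.\ \textbf{179}, Springer, 1971, 95--110.

\end{thebibliography}

\end{document}
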